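\documentclass[11pt]{amsart}
\usepackage[margin=1.00in]{geometry}
\usepackage{amssymb,amsmath,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}

\newcommand\sO{{\mathcal O}}
\newcommand\sC{{\mathcal C}}
\newcommand\sD{{\mathcal D}}
\newcommand\sI{{\mathcal I}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sU{{\mathcal U}}
\newcommand\sW{{\mathcal W}}
\newcommand\sX{{\mathcal X}}
\newcommand\sY{{\mathcal Y}}
\newcommand\rp{{\mathbf P}}
\newcommand\rc{{\mathbf C}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Deformations of Brill--Noether loci via local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
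We give a short proof of a theorem of Lombardi and Tirabassi: for a
non-hyperelliptic curve $C$ of genus $g$ and $1\leq d<g-1$, blowing down
identifies the infinitesimal deformations of the symmetric product $C_d$,
and hence those of $C$, with the deformations of the Brill--Noether locus
$W_d$. The proof compares $C_d$ and $W_d$ with their common open subset and
comes down to a count of degrees on $\rp^1$. We also recover the description
of the simultaneous deformations of $W_d$ and the Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 3$, and let $C_d$
be its $d$-th symmetric product. For $1\leq d\leq g-1$ the Abel--Jacobi map
$$u_d:C_d\longrightarrow W_d=\{L\in\Pic^d(C)\mid h^0(C,L)>0\},
\qquad D\mapsto\sO_C(D)$$
is a resolution of singularities. The deformations of its source are those of
the curve: this was shown by Kempf \cite{Ke2} when $C$ is non-hyperelliptic,
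and by Fantechi \cite{Fa} in general. Its target has rational singularities
\cite{Ke1}, so a construction of Wahl \cite{Wa} gives a \emph{blowing-down
morphism} of functors of Artin rings
$$u_d':\Def_{C_d}\longrightarrow\Def_{W_d},\qquad
\sX\mapsto(W_d,u_{d*}\sO_{\sX}).$$
The purpose of this note is to give a simpler proof of the following result
\cite[Theorem 1.1]{LT}.

\begin{theorem}[Lombardi--Tirabassi]\label{main}
Let $C$ be non-hyperelliptic of genus $g\geq3$, and let $1\leq d<g-1$. Then
$u_d'$ is an isomorphism of functors. Consequently $\Def_{W_d}\simeq\Def_C$,
and this functor is unobstructed and prorepresented by
$\rc[[t_1,\ldots,t_{3g-3}]]$.
\end{theorem}

The proof in \cite{LT} computes the differential of $u_d'$ from the cone of
$\mathbf{L}u_d^*\Omega_{W_d}\to\Omega_{C_d}$. It uses Grothendieck--Verdier
duality, the theorem on formal functions and several spectral sequences, and
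then reaches higher order through prorepresentability and the unobstructedness
of $C_d$. These steps can all be avoided. As $W_d$ is normal, a deformation of
$W_d$ is determined by its restriction to the open set over which $u_d$ is an
isomorphism. So it suffices to extend deformations from this open set to the
\emph{smooth} variety $C_d$, a problem governed by one local cohomology group.
This gives the following criterion, proved in \S\ref{seccri}.

\begin{criterion}\label{cri}
Let $f:X\to Y$ be a proper birational morphism from a smooth variety to a
normal variety, with $R^1f_*\sO_X=0$. Suppose that the exceptional locus
$Z\subset X$ has codimension at least two and that $H^2_Z(X,T_X)=0$. Then
blowing down is an isomorphism $\Def_X\simeq\Def_Y$.
\end{criterion}

We verify the hypotheses for $u_d$ in \S\ref{secWd}. Away from a subset of
codimension at least three in $C_d$, the locus $Z$ is smooth of codimension two
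and is swept out by complete pencils. If $N$ is its normal bundle, then
filtering by order of pole reduces the vanishing of $H^2_Z(C_d,T_{C_d})$ to
the absence of sections of the bundles $T_{C_d}\otimes\det N\otimes\Sym^nN$.
On a pencil, the summands of the three factors have degrees at most $2$,
$d-g-1$ and $0$ respectively. The sum is negative precisely when $d<g-1$.

Several ingredients come from earlier work. Studying deformations on the
complement of the singular locus goes back to Schlessinger \cite{Sc} and Artin
\cite{Ar}, and Friedman \cite{Fr} applied the local cohomology sequence of
$T_X$ to small resolutions of threefolds. When $Z$ has codimension at least
three, the group $H^2_Z(X,T_X)$ vanishes automatically. Versions of Criterion
\ref{cri} in that case are \cite[Theorem 2.3]{Ran}, \cite[Criterion 1.2]{LT}
and \cite[Proposition 4.1]{Hara}, and the lifting argument in \S\ref{seccri} is
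the standard one, used also in \cite{Hara}. In codimension two, Ran
\cite[Theorem 3.2]{Ran} lifts deformations of a rational threefold singularity
to a small resolution with smooth exceptional locus and relatively ample
canonical bundle. Finally, we share with \cite{LT} the classical facts listed
at the start of \S\ref{secWd} and Ein's description \cite{Ein} of the normal
bundle of a pencil, which we reprove. Our degree count is a Serre dual form of
the one in \cite[Proposition 3.6]{LT}. No result of \cite{LT} is used.

Now let $J$ be the Jacobian of $C$, fix a point $Q\in C$, and let
$\iota_d:W_d\hookrightarrow J$ be the embedding $L\mapsto L(-dQ)$. Write
$\Def_{\iota_d}$ for the functor of deformations of $\iota_d$ in which source
and target both vary. As evidence for Debarre's conjecture on minimal
cohomology classes \cite{De}, Lombardi and Tirabassi deduce the following
statement \cite[Theorem 1.4 and Corollary 1.5]{LT}. We include a direct
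derivation in \S\ref{secapp}.

\begin{theorem}[Lombardi--Tirabassi]\label{iota}
For $C$ and $d$ as in Theorem \ref{main}, the forgetful morphism
$\Def_{\iota_d}\to\Def_{W_d}$ is an isomorphism. Thus
$\Def_{\iota_d}\simeq\Def_C$. Moreover, the target of any deformation of
$\iota_d$ is the Jacobian of a deformation of $C$.
\end{theorem}

\subsection*{Notation}
A variety is an integral separated scheme of finite type over $\rc$. The
\emph{exceptional locus} of a proper birational morphism $f:X\to Y$ is
$X\setminus f^{-1}(V)$, where $V\subset Y$ is the largest open set over which
$f$ is an isomorphism. A set of negative dimension is empty.

Deformations are taken over local Artinian $\rc$-algebras $A$ with residue
field $\rc$. In an induction on the length of $A$, the case $A=\rc$ being
trivial, we choose $0\neq t\in\mathfrak m_A$ with $t\,\mathfrak m_A=0$ and put
$A'=A/(t)$. If $\sX$ is a deformation of $X$ over $A$, then $\sX'$ denotes its
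reduction to $A'$. By flatness, the ideal $t\sO_{\sX}$ of $\sX'$ is isomorphic
to $\sO_X$.

\section{Deformations of small resolutions}

\subsection{The blowing-down morphism}
For completeness we recall why Wahl's construction is well defined.

\begin{prop}\label{bd}
Let $f:X\to Y$ be a proper morphism of varieties with $f_*\sO_X=\sO_Y$ and
$R^1f_*\sO_X=0$. Then $\sX\mapsto(Y,f_*\sO_{\sX})$ defines a morphism of
functors $f':\Def_X\to\Def_Y$.
\end{prop}

\begin{proof}
We may assume that $Y$ is affine, so that $H^1(X,\sO_X)=0$. Let $\sX$ be a
deformation over $A$. For a finite $A$-module $M$, flatness and induction on
the length of $M$ give $H^1(X,\sO_{\sX}\otimes_AM)=0$. Hence the functor
$F(M)=H^0(X,\sO_{\sX}\otimes_AM)$ is exact, and a free presentation of $M$
shows that $F(A)\otimes_AM\simeq F(M)$. Thus the algebra $F(A)$ is flat over
$A$, is compatible with base change, and reduces to $F(\rc)=H^0(Y,\sO_Y)$.
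Finally $\Spec F(A)=(Y,f_*\sO_{\sX})$, as global sections commute with
localization.
\end{proof}

\subsection{Restriction to an open subset}\label{seccri}

\begin{prop}\label{hartogs}
Let $Y$ be a normal variety and $j:U\hookrightarrow Y$ an open subset whose
complement has codimension at least two. Then the restriction
$\Def_Y(A)\to\Def_U(A)$ is injective for every $A$.
\end{prop}

\begin{proof}
Let $\sY$ be a deformation over $A$ and put $\sU=\sY|_U$. It is enough to show
that $\sO_{\sY}\to j_*\sO_{\sU}$ is an isomorphism. The diagram
$$\begin{CD}
0@>>>\sO_Y@>>>\sO_{\sY}@>>>\sO_{\sY'}@>>>0\\
@. @VVV @VVV @VVV\\
0@>>>j_*\sO_U@>>>j_*\sO_{\sU}@>>>j_*\sO_{\sU'}
\end{CD}$$
has exact rows. The left vertical arrow is bijective by normality, and the
right one by induction on the length of $A$. So the middle one is bijective.
\end{proof}

We use the obstruction theory of a smooth, not necessarily complete, variety
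$X$ \cite[Theorem 10.2 and Corollary 10.3]{Ha3}. A deformation over $A'$ has a
class in $H^2(X,T_X)$ that vanishes exactly when it lifts to $A$, and in that
case $H^1(X,T_X)$ acts transitively on the isomorphism classes of liftings. The
class and the action are defined by gluing local liftings, so they commute with
restriction to open subsets.

\begin{proof}[Proof of Criterion \ref{cri}]
We regard $U=X\setminus Z$ as an open subset of both $X$ and $Y$. In each its
complement has codimension at least two. The restriction $r_X:\Def_X\to\Def_U$
factors as
$$\Def_X\xrightarrow{\ f'\ }\Def_Y\xrightarrow{\ r_Y\ }\Def_U,$$
and $r_X$ and $r_Y$ are injective by Proposition \ref{hartogs}. Therefore $f'$
is bijective as soon as $r_X$ is surjective. The exact sequence
$$H^1(X,T_X)\xrightarrow{\ a\ }H^1(U,T_U)\longrightarrow H^2_Z(X,T_X)
\longrightarrow H^2(X,T_X)\xrightarrow{\ b\ }H^2(U,T_U)$$
shows that $a$ is surjective and $b$ is injective.

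Let $\sU$ be a deformation of $U$ over $A$. By induction on the length of $A$,
we can identify $\sU'$ with $\sX'|_U$ for some deformation $\sX'$ of $X$ over
$A'$. Since $\sU'$ lifts to $A$, the obstruction class of $\sX'$ lies in
$\ker b=0$. So $\sX'$ has a lifting $\sX$. The liftings $\sX|_U$ and $\sU$ of
$\sU'$ differ by an element of $H^1(U,T_U)$, which we write as $a(\xi)$. Acting
on $\sX$ by $\xi$ gives a deformation of $X$ that restricts to $\sU$.
\end{proof}

\subsection{Local cohomology in codimension two}
The hypothesis of Criterion \ref{cri} can be tested as follows.

\begin{prop}\label{test}
Let $E$ be a vector bundle on a smooth variety $X$, and let $B\subset Z$ be
closed subsets of $X$. Suppose that $B$ has codimension at least three in $X$,
and that $Z^\circ=Z\setminus B$ is empty or smooth of pure codimension two,
with normal bundle $N$. If
$$H^0(Z^\circ,E\otimes\det N\otimes\Sym^nN)=0\quad\text{for all }n\geq0,$$
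then $H^2_Z(X,E)=0$.
\end{prop}

\begin{proof}
In the exact sequence
$H^2_B(X,E)\to H^2_Z(X,E)\to H^2_{Z^\circ}(X\setminus B,E)$ the first term is
zero, because $E$ has depth at least three along $B$ \cite[Theorem 3.8]{Ha2}.
So we may assume that $B=\emptyset$. If $\sI$ is the ideal sheaf of $Z$, then
$$H^2_Z(X,E)=\varinjlim_n\Ext^2_X(\sO_X/\sI^n,E)$$
by \cite[Theorem 2.8]{Ha2}. It therefore suffices to show that
$\Ext^2_X(G,E)=0$ for each of the sheaves
$G=\sI^n/\sI^{n+1}=\Sym^nN^\vee$. Since $G$ is locally free on $Z$, the Koszul
resolution of $\sO_Z$ gives $\mathcal{E}xt^i_X(G,E)=0$ for $i\neq2$ and
$\mathcal{E}xt^2_X(G,E)\simeq E\otimes\det N\otimes G^\vee$
\cite[III, \S7]{Ha1}. Hence
\[
\Ext^2_X(G,E)\simeq H^0(Z,E\otimes\det N\otimes\Sym^nN)=0.\qedhere
\]
\end{proof}

\section{Deformations of $W_d$}\label{secWd}

From now on $C$ is non-hyperelliptic of genus $g\geq3$, and $1\leq d<g-1$. Let
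$W_d^r\subset W_d$ be the closed set of line bundles with $h^0\geq r+1$, with
its reduced structure. We need three classical facts.
\begin{itemize}
\item \emph{Abel's theorem} \cite[Chapters I and IV]{ACGH}: the
scheme-theoretic fiber of $u_d$ over $L$ is the projective space $|L|$.
\item \emph{Kempf's theorem} \cite{Ke1}: $W_d$ is a normal variety, and
$R^iu_{d*}\sO_{C_d}=0$ for $i>0$.
\item \emph{Martens' theorem} \cite[IV, Theorem 5.1]{ACGH}:
$\dim W_d^r\leq d-2r-1$ for $r\geq1$. (For $2r>d$ the locus is empty by
Clifford's theorem.)
\end{itemize}
Thus $u_d$ is birational with exceptional locus $Z=u_d^{-1}(W_d^1)$, and
\begin{equation}\label{dim}
\dim u_d^{-1}(W_d^r\setminus W_d^{r+1})\leq d-r-1\quad\text{for }r\geq1.
\end{equation}
In particular $Z$ has codimension at least two in $C_d$.

The next result serves only to pass from $C_d$ to $C$. It plays no role in
proving that $u_d'$ is an isomorphism.

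\begin{theorem}[Kempf \cite{Ke2}, Fantechi \cite{Fa}]\label{KF}
Sending a deformation $\sC$ of $C$ to its relative symmetric product $\sC_d$
defines an isomorphism $\Def_C\simeq\Def_{C_d}$.
\end{theorem}

\subsection{The normal bundle of a pencil}
Call a vector bundle $E$ on $\rp^1$ \emph{nonpositive} if it is a direct sum of
line bundles of degree at most zero, or equivalently if $H^0(\rp^1,E(-1))=0$.
The following is a consequence of \cite[Theorem 1.1]{Ein}.

\begin{prop}\label{pencil}
Let $P=|L|\subset C_d$ be a complete pencil. Then $N_{P/C_d}$ is nonpositive of
degree $d-g-1$, and $T_{C_d}|_P\simeq\sO_P(2)\oplus N_{P/C_d}$.
\end{prop}

\begin{proof}
Let $\sD\subset C\times P$ be the universal divisor and $q:C\times P\to P$ the
projection. Then $\sO(\sD)\simeq L\boxtimes\sO_P(1)$, and
$T_{C_d}|_P\simeq q_*\sO_{\sD}(\sD)$ by the usual description of the tangent
bundle of $C_d$ \cite[IV, \S2]{ACGH}. Pushing forward
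$0\to\sO\to\sO(\sD)\to\sO_{\sD}(\sD)\to0$ gives an exact sequence
$$0\to\sO_P\to H^0(L)\otimes\sO_P(1)\to T_{C_d}|_P\to
H^1(\sO_C)\otimes\sO_P\to H^1(L)\otimes\sO_P(1)\to0.$$
The map out of $\sO_P$ vanishes nowhere, so its cokernel is $\sO_P(2)$. We
obtain
$$0\longrightarrow\sO_P(2)\longrightarrow T_{C_d}|_P\longrightarrow
K\longrightarrow0,$$
where $K\subset\sO_P^{\oplus g}$ is nonpositive of degree $-h^1(L)=d-g-1$. The
subbundle $T_P\subset T_{C_d}|_P$ has degree two, so it maps to zero in $K$,
and therefore $K=N_{P/C_d}$. The sequence splits because
$H^1(P,K^\vee(2))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We show that $H^2_Z(C_d,T_{C_d})=0$ by means of Proposition \ref{test}.

We have $\dim W_d^1\leq d-3$ and $\dim W_d^2\leq d-5$. By generic flatness, we
can remove from $W_d^1$ a closed subset of dimension at most $d-4$, containing
$W_d^2$, so that the remainder $S$ is empty or smooth of pure dimension $d-3$,
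and the scheme $Z^\circ=u_d^{-1}(S)$ is flat over $S$. The fibers of
$Z^\circ\to S$ are complete pencils. Hence this morphism is smooth, and
$Z^\circ$ is empty or smooth of pure codimension two in $C_d$.

The closed set $B=Z\setminus Z^\circ$ has dimension at most $d-3$. Over $W_d^2$
this follows from \eqref{dim}, and the rest of $B$ is fibered in lines over a
set of dimension at most $d-4$.

Let $N$ be the normal bundle of $Z^\circ$, and let $P$ be a fiber of
$Z^\circ\to S$. The bundle $N_{P/Z^\circ}$ is trivial, so there is an exact
sequence
$$0\longrightarrow\sO_P^{\oplus(d-3)}\longrightarrow N_{P/C_d}
\longrightarrow N|_P\longrightarrow0.$$
Proposition \ref{pencil} and the vanishing of $H^1(P,\sO_P(-1))$ show that
$N|_P$ is nonpositive of degree $d-g-1$. Then $\Sym^nN|_P$ is nonpositive for
all $n\geq0$, while the summands of $T_{C_d}|_P$ have degree at most two.
Therefore the restriction of $T_{C_d}\otimes\det N\otimes\Sym^nN$ to $P$ is a
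sum of line bundles of degree at most
$$2+(d-g-1)=d-(g-1)<0.$$
So a section of this bundle on $Z^\circ$ vanishes on every fiber $P$, and hence
is zero.

Proposition \ref{test} now gives $H^2_Z(C_d,T_{C_d})=0$, and $u_d'$ is an
isomorphism by Criterion \ref{cri}. By Theorem \ref{KF} we get
$\Def_{W_d}\simeq\Def_C$. The latter functor is unobstructed and prorepresented
by $\rc[[t_1,\ldots,t_{3g-3}]]$, since $h^0(C,T_C)=h^2(C,T_C)=0$ and
$h^1(C,T_C)=3g-3$. \qed

\section{Deformations of $W_d$ together with $J$}\label{secapp}

\begin{proof}[Proof of Theorem \ref{iota}]
\emph{Surjectivity.} By Theorems \ref{main} and \ref{KF}, any deformation of
$W_d$ over $A$ is isomorphic to $\sW=(W_d,u_{d*}\sO_{\sC_d})$ for some
deformation $\sC$ of $C$. Lift $Q$ to a section of the smooth $A$-scheme $\sC$,
and put $\sJ=\Pic^0_{\sC/A}$. The relative Abel--Jacobi map $\sC_d\to\sJ$ lifts
$\iota_d\circ u_d$, so it is given by a homomorphism of sheaves of $A$-algebras
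$$\sO_{\sJ}\longrightarrow\iota_{d*}u_{d*}\sO_{\sC_d}=\iota_{d*}\sO_{\sW}.$$
This defines a deformation $\sW\to\sJ$ of $\iota_d$ whose target is the
Jacobian of $\sC$.

\emph{Injectivity.} Let $\sI\subset\sO_J$ be the ideal sheaf of $W_d$. The
embedding $\iota_1:C\to J$ factors through $W_d$ and induces an isomorphism on
$H^1(\sO)$. Hence $H^1(J,\sO_J)\to H^1(W_d,\sO_{W_d})$ is injective. As
$H^0(W_d,\sO_{W_d})=\rc$, it follows that $H^1(J,\sI)=0$.

Let $\alpha_i:\sW\to\sJ_i$, for $i=1,2$, be deformations of $\iota_d$ over $A$
with the same source. We need an isomorphism of deformations
$\varphi:\sJ_1\to\sJ_2$ with $\varphi\circ\alpha_1=\alpha_2$. By induction on
the length of $A$, there is such an isomorphism $\varphi'$ over $A'$. The map
$\alpha_1$ is a closed immersion by Nakayama's lemma, so we regard $\sW$ as a
subscheme of $\sJ_1$. The morphisms $\alpha_2$ and $\varphi'$ agree on
$\sW\cap\sJ_1'=\sW'$, and hence glue to an $A$-morphism
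$\sW\cup\sJ_1'\to\sJ_2$. The ideal of this union in $\sJ_1$ is
$$\ker(t\sO_{\sJ_1}\to t\sO_{\sW})\simeq\sI,$$
and it has square zero. Since $\sJ_2$ is smooth over $A$, the glued morphism
extends locally to $\sJ_1$, and the local extensions form a torsor under
$T_J\otimes\sI\simeq\sI^{\oplus g}$. As $H^1(J,\sI)=0$, there is a global
extension $\varphi$. It is a morphism of flat $A$-schemes that restricts to the
identity of $J$, so it is an isomorphism.
\end{proof}

\end{document}
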